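\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\csa}{$C^*$-al\-ge\-bra}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\FK}{FK}
\DeclareMathOperator{\Sus}{S}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\kk}{\mathfrak{KK}}
\newcommand{\Op}{\mathcal O}
\newcommand{\LC}{\mathbb{LC}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\B}{\mathcal B}

\title[Filtrated K-theory over unique path spaces]{Filtrated K-theory and real rank zero:\\ a short proof for all unique path spaces}
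\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arklint, Restorff and Ruiz proved that filtrated K-theory strongly classifies the purely infinite, nuclear, separable \csa s of real rank zero in the bootstrap class over eight of the ten connected four-point spaces. Their proof goes space by space, through universal coefficient theorems for filtrated K-theory and for refinements of it.

We give one short argument that needs none of these theorems. A homomorphism on filtrated K-theory is first lifted in even degree, and the lift is then corrected in odd degree, one point at a time. The argument applies to every finite unique path space.
\end{abstract}

\maketitle

\section{Introduction}

E.~Kirchberg \cite{Kir00} reduced the classification of purely infinite, nuclear, separable \csa s with a finite primitive ideal space $X$ to the construction of $\KK(X)$-equivalences. One would like to obtain these from isomorphisms on filtrated K-theory $\FK$, which collects the K-groups of all subquotients. R.~Meyer and R.~Nest \cite{MN12} achieved this for totally ordered spaces by proving a universal coefficient theorem (UCT). R.~Bentmann and M.~K\"ohler \cite{Ben10,BK11} extended the UCT to accordion spaces, and N.~Hashimoto \cite{Has26} has recently simplified their reduction to the totally ordered case. Over all other connected spaces $\FK$ is an incomplete invariant.

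S.~Arklint, G.~Restorff and E.~Ruiz \cite{ARR12} found that real rank zero often restores completeness. They list the connected four-point $T_0$-spaces as $X_1,\dots,X_{10}$, and their main theorem \cite[1.1]{ARR12} covers all of these except the diamond $X_3$ and the pseudocircle $X_6$, whose open sets are
\begin{align*}
\Op(X_3)&=\{\emptyset,\,4,\,24,\,34,\,234,\,1234\},\\
\Op(X_6)&=\{\emptyset,\,3,\,4,\,34,\,134,\,234,\,1234\}.
\end{align*}
Here $24$ stands for $\{2,4\}$, and so on. Four of the eight spaces are accordion spaces. For each of the other four, the proof needs a description of the ring $\NT$ of natural transformations, a refinement of $\FK$ by an extra group, a UCT for the refinement, and two exact triangles that recover the extra group in real rank zero. The same authors later settled $X_6$ by showing that an $\operatorname{Ext}^2$-group over its ring $\NT$ vanishes \cite{ARR16}.

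A finite $T_0$-space is a \emph{unique path space} if every interval $\{z\mid a\leq z\leq b\}$ in its specialisation order is totally ordered. An interval with two incomparable points contains a diamond, so $X_3$ is the only space with at most four points that fails this condition. The following theorem therefore contains \cite[1.1]{ARR12}, as well as the case of $X_6$.

\begin{theorem}\label{thm:class}
Let $X$ be a finite unique path space. Let $A$ and $B$ be separable, nuclear, purely infinite \csa s of real rank zero with primitive ideal space $X$, both in the bootstrap class $\B(X)$, and let $\phi\colon\FK(A)\to\FK(B)$ be an isomorphism. Then $\phi$ is induced by an $X$-equivariant $*$-isomorphism $A\to B$ in each of the following cases:
\begin{itemize}
\item[(1)] $A$ and $B$ are stable;
\item[(2)] $A$ and $B$ are unital and $\phi[1_A]=[1_B]$.
\end{itemize}
\end{theorem}

As in \cite{ARR12}, the last step is Kirchberg's theorem. What has to be proved is a lifting statement.

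\begin{theorem}\label{thm:lift}
Let $A$ and $B$ be separable \csa s over a finite unique path space $X$, with $A\in\B(X)$. Assume that all boundary maps from $\K_0$ to $\K_1$ vanish in $\FK(A)$ and in $\FK(B)$. Then every homomorphism $\FK(A)\to\FK(B)$ is induced by an element of $\KK(X;A,B)$.
\end{theorem}

The proof uses only formal properties of $\KK(X)$ and the ordinary UCT of J.~Rosenberg and C.~Schochet. It involves no case distinction, no computation of $\NT$ and no refined invariant. We reduce to the case where $A$ is the cone of a morphism between direct sums of copies of $\C$. For such a cone the even part of a homomorphism lifts at once. The odd K-groups of the cone are free, and this allows us to remove the remaining odd error one point at a time.

Two of the ingredients come from earlier work. Resolutions by copies of $\C$ placed at the points of $X$ were used by R.~Bentmann \cite{Ben14} for algebras whose boundary maps vanish in both degrees. They were also used by R.~Bentmann and R.~Meyer \cite{BM17}, who classify the objects of $\B(X)$ over unique path spaces by a different invariant involving an obstruction class. S.~Arklint, R.~Bentmann and T.~Katsura \cite[Section~5]{ABK14} observed that in real rank zero $\K_0$ is governed by the minimal open sets and $\K_1$ by the closures of points. The set $W$ of Lemma~\ref{lem:point}, and a related diagram chase, occur there too. To our knowledge the pointwise correction is new, as are the two theorems for general unique path spaces.

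Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} proves both theorems. Section~\ref{sec:diamond} is not needed for them. It gives a direct proof of the companion result \cite[1.2]{ARR12}, which shows that the hypothesis on $X$ cannot be dropped.

\begin{theorem}\label{thm:diamond}
The class $\B(X_3)$ contains two non-isomorphic stable, separable, nuclear, purely infinite \csa s of real rank zero with primitive ideal space $X_3$ and isomorphic filtrated K-theory.
\end{theorem}

\section{Preliminaries and notation}\label{sec:prelim}

All \csa s are separable. In this section $X$ is any finite $T_0$-space.

\subsection{\csa s over $X$}
Write $x\leq y$ if $x\in\overline{\{y\}}$. The open sets are the upward closed sets, the closed sets are the downward closed sets, and the set $\LC(X)$ of locally closed sets consists of the order convex sets. Put
\[ U_x=\{z\mid z\geq x\},\qquad \overline x=\{z\mid z\leq x\}. \]
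A \csa{} over $X$ is a \csa{} $A$ with a continuous map $\Prim(A)\to X$, and it is \emph{tight} if this map is a homeomorphism. Each $Y\in\LC(X)$ determines a subquotient $A(Y)$, which is an ideal for open $Y$ and a quotient for closed $Y$. For a \csa{} $D$ we write $(D,x)$ for $D$ placed at $x$. Thus $(D,x)(Y)$ is $D$ if $x\in Y$ and $0$ otherwise. We abbreviate $(\C,x)$ to $\C_x$.

We use the following basic facts from \cite[Sections~3 and~4]{MN09}. The category $\kk(X)$ with morphism groups $\KK(X;A,B)=\KK_0(X;A,B)$ is triangulated, countable direct sums are coproducts in it, and the suspension satisfies $\Sus^2A\cong A$. The assignments $A\mapsto A(Y)$ and $D\mapsto(D,x)$ are exact functors between the Kasparov categories and preserve direct sums. Evaluation at $[1]\in\K_0(\C_x(U_x))$ is an isomorphism
\begin{equation}\label{eq:adj}
\KK_*(X;\C_x,B)\cong\K_*(B(U_x)).
\end{equation}
The bootstrap class $\B(X)$ is the localising subcategory generated by the $\C_x$. A morphism in $\B(X)$ is invertible if it induces an isomorphism on $\K_*(A(x))$ for every $x$. (By \eqref{eq:adj}, its cone receives no non-zero morphism from $\B(X)$, and so is zero.) If $A\in\B(X)$, then each $A(Y)$ lies in the ordinary bootstrap class. By the UCT \cite{RS87}, every graded homomorphism $\K_*(A(Y))\to\K_*(D)$ is then induced by an element of $\KK(A(Y),D)$.

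\subsection{Filtrated K-theory}
Put $\FK^n_Y(A)=\K_n(A(Y))$. If $U$ is relatively open in $Y\in\LC(X)$ and $F=Y\setminus U$, there is a six-term exact sequence
\[ \cdots\longrightarrow\FK^n_U(A)\xrightarrow{\;i_U^Y\;}\FK^n_Y(A)\xrightarrow{\;r_Y^F\;}\FK^n_F(A)\xrightarrow{\;\delta_F^U\;}\FK^{1-n}_U(A)\longrightarrow\cdots. \]
By a \emph{homomorphism} $\phi\colon\FK(A)\to\FK(B)$ we mean a family of group homomorphisms $\phi^n_Y\colon\FK^n_Y(A)\to\FK^n_Y(B)$ that commutes with all the maps $i$, $r$ and $\delta$. Every $\alpha\in\KK(X;A,B)$ induces a homomorphism $\alpha_*$, and we call $\alpha$ a \emph{lift} of $\alpha_*$. Morphisms are composed from right to left.

In \cite{MN12,ARR12} a homomorphism is a map of $\NT$-modules: it is given on the connected sets $Y$ and commutes with all natural transformations. Taking direct sums over connected components turns it into a homomorphism in our sense. Our lifting results therefore apply to it.

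Following C.~Pasnicu and M.~R\o rdam \cite{PR07}, we call $A$ \emph{$\K_0$-liftable} if every $\delta_F^U$ vanishes on $\FK^0_F(A)$. Equivalently, all the maps $r$ are surjective in degree $0$, or all the maps $i$ are injective in degree $1$.

\subsection{Free objects}
\begin{definition}
A \csa{} over $X$ is \emph{free} if it is a countable direct sum $\bigoplus_k\C_{x_k}$. It is a \emph{free cone} if it is the term $C$ of an exact triangle
\[ P_1\xrightarrow{\;d\;}P_0\xrightarrow{\;s\;}C\longrightarrow\Sus P_1 \]
with $P_0$ and $P_1$ free.
\end{definition}

If $P$ is free, then $\FK^1_Y(P)=0$, and $\FK^0_Y(P)$ is free abelian with one generator for each $k$ such that $x_k\in Y$. A free cone $C$ lies in $\B(X)$ and has exact sequences
\begin{equation}\label{eq:cone}
0\to\FK^1_Y(C)\to\FK^0_Y(P_1)\xrightarrow{\;d_*\;}\FK^0_Y(P_0)\xrightarrow{\;s_*\;}\FK^0_Y(C)\to0.
\end{equation}
In particular, the groups $\FK^1_Y(C)$ are free.

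\begin{lemma}\label{lem:free}
If $P$ is free or the suspension of a free object, then every homomorphism $\FK(P)\to\FK(B)$ has exactly one lift.
\end{lemma}
\begin{proof}
Let $P=\bigoplus_k\C_{x_k}$, and let $e_k\in\FK^0_{U_{x_k}}(P)$ be the class of the unit of the $k$th summand. If $x_k\in Y=U\setminus V$ with $V\subseteq U$ open, then the $k$th generator of $\FK^0_Y(P)$ is $r_U^Yi_{U_{x_k}}^U(e_k)$. So a homomorphism is determined by its values on the $e_k$. By \eqref{eq:adj}, exactly one element of $\KK(X;P,B)$ takes these values. For $\Sus P$, exchange the degrees.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $A$ be $\K_0$-liftable.
\begin{itemize}
\item[(1)] There are a free object $P$ and $p\in\KK(X;P,A)$ such that $p_*$ maps $\FK^0_Y(P)$ onto $\FK^0_Y(A)$ for all $Y\in\LC(X)$.
\item[(2)] If moreover $A\in\B(X)$, and $\FK^0_x(A)$ is free and $\FK^1_x(A)=0$ for all $x\in X$, then $p$ can be chosen invertible.
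\end{itemize}
\end{lemma}
\begin{proof}
For each $x$, choose countably many generators of $\FK^0_x(A)$, forming a basis in case (2), and lift them to $\FK^0_{U_x}(A)$. By \eqref{eq:adj} each lifted generator defines a morphism $\C_x\to A$. Together these define $p\colon P\to A$, and $p_*$ is surjective on each $\FK^0_x$. If $x$ is minimal in $Y$, then
\[ \FK^0_{Y\setminus x}\to\FK^0_Y\to\FK^0_x\to0 \]
is exact for both $P$ and $A$, so (1) follows by induction on the size of $Y$. In case (2), $p_*$ is bijective on each $\FK^*_x$, so $p$ is invertible.
\end{proof}

\section{Unique path spaces}\label{sec:main}

In this section $X$ is a finite unique path space.

\subsection{Lifting for free cones}
We begin with the correction at a single point.

\begin{lemma}\label{lem:point}
Let $C$ be a free cone, let $y\in X$, and put $F=\overline y\setminus\{y\}$. Let $\phi\colon\FK(C)\to\FK(B)$ be a homomorphism that vanishes in degree $0$ and has $\phi^1_F=0$. Then there is $\gamma\in\KK(X;C,B)$ such that $\gamma_*$ agrees with $\phi$ on $\FK^1_{\overline y}(C)$, vanishes in degree $0$, and vanishes on $\FK^1_Y(C)$ whenever $y\notin Y$.
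\end{lemma}
\begin{proof}
The set $W=U_y\cup\overline y$ of points comparable with $y$ is locally closed. Indeed, let $a\leq z\leq a'$ with $a,a'\in W$. If $y\leq a$ or $a'\leq y$, then $z\in W$. Otherwise $a\leq y\leq a'$, and $z$ is comparable with $y$ by the unique path property. Note that $\overline y$ is closed in $W$, and that $U_y$ is open in $W$ with complement $F$.

Let $j=r_W^{\overline y}\,i_{U_y}^W$. This is the map induced by $B(U_y)\subseteq B\to B(\overline y)$. We claim that every element $b=\phi(c)$ with $c\in\FK^1_{\overline y}(C)$ lies in the image of $j$. As $\phi$ vanishes in degree $0$,
\[ \delta_{\overline y}^{W\setminus\overline y}(b)=\phi\bigl(\delta_{\overline y}^{W\setminus\overline y}(c)\bigr)=0, \]
so $b=r_W^{\overline y}(\tilde b)$ for some $\tilde b\in\FK^1_W(B)$. As $\phi^1_F=0$,
\[ r_W^F(\tilde b)=r_{\overline y}^F(b)=\phi\bigl(r_{\overline y}^F(c)\bigr)=0, \]
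so $\tilde b$ lies in the image of $i_{U_y}^W$. This proves the claim.

Since $\K_1(C(\overline y))$ is free, there is thus a homomorphism $h\colon\K_1(C(\overline y))\to\K_1(B(U_y))$ with $jh=\phi^1_{\overline y}$. The ordinary UCT gives $\eta\in\KK(C(\overline y),B(U_y))$ inducing $0$ on $\K_0$ and $h$ on $\K_1$. Let $\gamma$ be the composite
\[ C\longrightarrow\bigl(C(\overline y),y\bigr)\xrightarrow{\;\eta\;}\bigl(B(U_y),y\bigr)\longrightarrow B \]
of the quotient map, $\eta$ and the inclusion. The outer maps are $X$-equivariant, because an open set is disjoint from $\overline y$ if it misses $y$, and contains $U_y$ if it contains $y$. On $\FK^1_{\overline y}$ the class $\gamma$ induces $jh$. It vanishes in degree $0$ because $\eta$ does. It vanishes over $Y\not\ni y$ because the two middle algebras do.
\end{proof}

\begin{proposition}\label{prop:cone}
If $C$ is a free cone and $B$ is $\K_0$-liftable, then every homomorphism $\phi\colon\FK(C)\to\FK(B)$ has a lift.
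\end{proposition}
\begin{proof}
We subtract homomorphisms of the form $\alpha_*$ from $\phi$ until nothing is left.

\emph{Even degree.} By Lemma~\ref{lem:free}, $\phi s_*$ has a lift $\beta\colon P_0\to B$. Since $(\beta d)_*=\phi s_*d_*=0$, the same lemma gives $\beta d=0$. Hence $\beta=\alpha s$ for some $\alpha\colon C\to B$. By \eqref{eq:cone}, $s_*$ is surjective in degree $0$. After subtracting $\alpha_*$, we may therefore assume that $\phi$ vanishes in degree $0$.

\emph{Odd degree.} Suppose in addition that $Z\neq X$ is a closed set such that $\phi^1_Y=0$ for all closed $Y\subseteq Z$. At the start, take $Z=\emptyset$. Let $y$ be minimal in $X\setminus Z$. Then $Z\cup\{y\}$ is closed, and $\overline y\setminus\{y\}$ is a closed subset of $Z$. Subtracting the homomorphism $\gamma_*$ of Lemma~\ref{lem:point} preserves our assumptions and achieves $\phi^1_{\overline y}=0$.

Now let $Y\subseteq Z\cup\{y\}$ be closed with $y\in Y$, and let $b$ be in the image of $\phi^1_Y$. Then $b$ restricts to zero on the closed set $Y\setminus\{y\}=Y\cap Z$, so $b=i_y^Y(b')$ for some $b'\in\FK^1_y(B)$. It also restricts to zero on $\overline y$, so $i_y^{\overline y}(b')=0$. As $B$ is $\K_0$-liftable, $b'=0$. Thus $\phi^1_Y=0$, and we may replace $Z$ by $Z\cup\{y\}$.

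After finitely many steps, $\phi^1_Y=0$ for all closed $Y$. An arbitrary $Y\in\LC(X)$ is open in its closure $\overline Y$, and $i_Y^{\overline Y}$ is injective on $\FK^1_Y(B)$. Hence $\phi=0$.
\end{proof}

\subsection{Reduction to free cones}

\begin{lemma}\label{lem:resolve}
Let $A\in\B(X)$ be $\K_0$-liftable. Then there is an exact triangle
\[ L\xrightarrow{\;\lambda\;}C\xrightarrow{\;\pi\;}A\longrightarrow\Sus L \]
in which $C$ is a free cone, $L$ is the suspension of a free object, and $\pi_*$ is surjective.
\end{lemma}
\begin{proof}
Choose $p\colon P_0\to A$ by Lemma~\ref{lem:cover}(1), and complete it to an exact triangle $Q\xrightarrow{u}P_0\xrightarrow{p}A\to\Sus Q$. Since $p_*$ is surjective in degree $0$ and $\FK^1_Y(P_0)=0$, we have $\FK^1_Y(Q)=0$ for all $Y$. In particular $Q$ is $\K_0$-liftable, and Lemma~\ref{lem:cover}(1) provides $q\colon P_1\to Q$. Let $C$ be the cone of $uq\colon P_1\to P_0$. Extend $(q,\mathrm{id}_{P_0})$ to a morphism of triangles, with third component $\pi\colon C\to A$. This gives commutative diagrams with exact rows
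\[ \xymatrix@C=16pt{
0\ar[r] & \FK^1_Y(C)\ar[r]\ar[d]^{\pi_*} & \FK^0_Y(P_1)\ar[r]\ar@{->>}[d]^{q_*} & \FK^0_Y(P_0)\ar[r]\ar@{=}[d] & \FK^0_Y(C)\ar[r]\ar[d]^{\pi_*} & 0\\
0\ar[r] & \FK^1_Y(A)\ar[r] & \FK^0_Y(Q)\ar[r] & \FK^0_Y(P_0)\ar[r] & \FK^0_Y(A)\ar[r] & 0.
} \]
As $q_*$ is surjective, $\pi_*$ is bijective in degree $0$ and surjective in degree $1$. Complete $\pi$ to an exact triangle $L\to C\to A\to\Sus L$. Then $L\in\B(X)$ and $\FK(L)\cong\ker\pi_*$. So $\FK^0_Y(L)=0$, and $\FK^1_Y(L)$ is free, being a subgroup of $\FK^1_Y(C)$. By Lemma~\ref{lem:cover}(2), $\Sus L$ is isomorphic in $\kk(X)$ to a free object $P_2$, and we may replace $L$ by $\Sus P_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $\phi\colon\FK(A)\to\FK(B)$ be a homomorphism, and take the triangle of Lemma~\ref{lem:resolve}. By Proposition~\ref{prop:cone}, $\phi\pi_*$ has a lift $\beta\colon C\to B$. Since $(\beta\lambda)_*=\phi\pi_*\lambda_*=0$, Lemma~\ref{lem:free} gives $\beta\lambda=0$. Hence $\beta=\alpha\pi$ for some $\alpha\in\KK(X;A,B)$. Now $\alpha_*\pi_*=\phi\pi_*$ and $\pi_*$ is surjective, so $\alpha_*=\phi$.
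\end{proof}

\subsection{A classification result}\label{sec:class}
To pass to $*$-isomorphisms we quote the standard results on purely infinite algebras.
\begin{itemize}
\item[(a)] A purely infinite \csa{} that is tight over a finite $T_0$-space has real rank zero if and only if it is $\K_0$-liftable \cite[4.2]{PR07}.
\item[(b)] A stable or unital, nuclear, purely infinite \csa{} of real rank zero absorbs $\mathcal O_\infty$ tensorially \cite[Section~9]{KR02}.
\item[(c)] Let $A$ and $B$ be nuclear, $\mathcal O_\infty$-absorbing and tight over $X$, and let $\alpha\in\KK(X;A,B)$ be invertible. If $A$ and $B$ are stable, or if they are unital and $\alpha_*[1_A]=[1_B]$, then $\alpha$ is the class of an $X$-equivariant $*$-isomorphism. This is Kirchberg's theorem \cite{Kir00}; both cases are proved by J.~Gabe in \cite[Theorem~G]{Gab24}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
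By (a) and Theorem~\ref{thm:lift}, $\phi$ has a lift $\alpha$. It is invertible because $\phi$ is an isomorphism and $A,B\in\B(X)$. Now apply (b) and (c).
\end{proof}

\begin{remark}
The unique path property was used only once, to see that $W$ is locally closed in Lemma~\ref{lem:point}. In $X_3$ this fails for $y=2$, where $W=124$.
\end{remark}

\section{The counterexample over the diamond}\label{sec:diamond}

Let $X=X_3$, so that $1<2<4$ and $1<3<4$. The example below is an explicit version of the one in \cite[Section~5]{ARR12}, which goes back to \cite{MN12,Ben10}.

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
The identity map of $\C$ is an equivariant map $\C_x\to\C_y$ whenever $x\leq y$. Put $M=\C_2\oplus\C_3$, and define free cones $E$ and $R$ by the exact triangles
\[ \C_1\xrightarrow{\binom11}M\longrightarrow E\longrightarrow\Sus\C_1,
\qquad
M\xrightarrow{(1\;1)}\C_4\xrightarrow{\;s\;}R\longrightarrow\Sus M. \]
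By \eqref{eq:adj} and the first triangle, the groups $\KK_*(X;E,T)$ form a six-term exact sequence with the sum map
\[ \FK^*_{24}(T)\oplus\FK^*_{34}(T)\longrightarrow\FK^*_{1234}(T). \]
For $T=M$, $\C_4$ and $E$, this map is a surjection of groups concentrated in degree $0$, with kernel $0$, $\Z$ and $\Z$, respectively. Hence $\KK_1(X;E,E)=0$, and the ring $\KK(X;E,E)$ is $\Z$. Moreover $\KK_*(X;E,M)=0$, so $\KK(X;E,R)\cong\KK(X;E,\C_4)\cong\Z$ has a generator $\epsilon$ that factors through $s$.

The map $s_*$ vanishes over $Y$ unless $4\in Y$ and $2,3\notin Y$. By convexity this forces $Y=\{4\}$, and $\FK^*_4(E)=0$. Therefore $\epsilon_*=0$.

For $t=0,1$, let $A_t$ be the cone of $(2,t\epsilon)\colon E\to E\oplus R$. Both morphisms induce $(2,0)$ on $\FK$. This map is injective, since $\FK(E)$ is torsion-free by \eqref{eq:cone}. Hence
\[ \FK(A_0)\cong\bigl(\FK(E)/2\FK(E)\bigr)\oplus\FK(R)\cong\FK(A_1) \]
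as $\NT$-modules. On the other hand,
\[ \KK(X;E,A_t)\cong\Z^2/\Z(2,t) \]
has torsion for $t=0$ and none for $t=1$.

Every object of $\B(X)$ is $\KK(X)$-equivalent to a tight, stable, nuclear, purely infinite one \cite[5.3, 5.6]{MN09}, so we may take $A_0$ and $A_1$ of this kind. In degree $0$, $\FK(A_t)$ is a quotient of $\FK(M\oplus\C_4)$, whose maps $r$ are surjective. So $A_t$ is $\K_0$-liftable, and it has real rank zero by (a) of Section~\ref{sec:class}.

A $*$-isomorphism $A_0\to A_1$ would be equivariant, possibly after exchanging the points $2$ and $3$. This exchange preserves $E$ up to $\KK(X)$-equivalence. In either case we would get $\KK(X;E,A_0)\cong\KK(X;E,A_1)$, a contradiction.
\end{proof}

\begin{thebibliography}{ABK14}

\bibitem[ABK14]{ABK14}
S.~E.~Arklint, R.~Bentmann and T.~Katsura, \emph{Reduction of filtered K-theory and a characterization of Cuntz--Krieger algebras}, J. K-Theory \textbf{14} (2014). arXiv:1301.7223.

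\bibitem[ARR12]{ARR12}
S.~Arklint, G.~Restorff and E.~Ruiz, \emph{Filtrated K-theory for real rank zero $C^*$-algebras}, Internat. J. Math. \textbf{23} (2012). arXiv:1112.1361.

\bibitem[ARR16]{ARR16}
S.~E.~Arklint, G.~Restorff and E.~Ruiz, \emph{Classification of real rank zero, purely infinite $C^*$-algebras with at most four primitive ideals}, J. Funct. Anal. \textbf{271} (2016). arXiv:1405.0672.

\bibitem[Ben10]{Ben10}
R.~Bentmann, \emph{Filtrated K-theory and classification of $C^*$-algebras}, Diplom thesis, Universit\"at G\"ottingen, 2010.

\bibitem[Ben14]{Ben14}
R.~Bentmann, \emph{Kirchberg $X$-algebras with real rank zero and intermediate cancellation}, J. Noncommut. Geom. \textbf{8} (2014), 1061--1081.

\bibitem[BK11]{BK11}
R.~Bentmann and M.~K\"ohler, \emph{Universal coefficient theorems for $C^*$-algebras over finite topological spaces}, arXiv:1101.5702.

\bibitem[BM17]{BM17}
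R.~Bentmann and R.~Meyer, \emph{A more general method to classify up to equivariant KK-equivalence}, Doc. Math. \textbf{22} (2017), 423--454.

\bibitem[Gab24]{Gab24}
J.~Gabe, \emph{Classification of $\mathcal O_\infty$-stable $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{293} (2024). arXiv:1910.06504.

\bibitem[Has26]{Has26}
N.~Hashimoto, \emph{Equivalence of categories of bivariant K-theory for $C^*$-algebras over topological spaces via reflection functors}, arXiv:2608.22317.

\bibitem[Kir00]{Kir00}
E.~Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren}, $C^*$-algebras (M\"unster, 1999), Springer, Berlin, 2000, 92--141.

\bibitem[KR02]{KR02}
E.~Kirchberg and M.~R\o rdam, \emph{Infinite non-simple $C^*$-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem[MN09]{MN09}
R.~Meyer and R.~Nest, \emph{$C^*$-algebras over topological spaces: the bootstrap class}, M\"unster J. Math. \textbf{2} (2009), 215--252.

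\bibitem[MN12]{MN12}
R.~Meyer and R.~Nest, \emph{$C^*$-algebras over topological spaces: filtrated K-theory}, Canad. J. Math. \textbf{64} (2012), 368--408.

\bibitem[PR07]{PR07}
C.~Pasnicu and M.~R\o rdam, \emph{Purely infinite $C^*$-algebras of real rank zero}, J. Reine Angew. Math. \textbf{613} (2007), 51--73.

\bibitem[RS87]{RS87}
J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\end{thebibliography}

\end{document}
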